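\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defined}{\triangleq}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\var}{Var}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\info}{\mathcal{I}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\op}{o_\p}
\newcommand{\Op}{\mathcal{O}_\p}
\newcommand{\cond}{\overset{\mathcal{L}}{\to}}
\newcommand{\fcal}{F_{\mathrm{cal}}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{Optimal Inference for Random Effects\\ under Arbitrary Sparse Designs}
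\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inference for a random effect in a Gaussian linear mixed model with $p\geq n$ fixed effects, $s$ of which are active, and an arbitrary design. Let $N$ be the smaller of the two degrees of freedom of the $F$-test. We construct a test that detects variances of order $N^{-1/2}+s\log(ep/N)/N$, and we construct a design for which no test does better. The lower bound holds whenever $s/\sqrt N$ is at most a power of $ep/N$. For $p\geq N^{1+c}$ this covers every sparsity at which the rate tends to zero, including $s\gg\sqrt p$, where Gaussian and orthogonal designs permit faster rates. For all $p\geq n$, the local power of the oracle $F$-test is attainable on every design if and only if $s\log(ep/N)=o(\sqrt N)$. Under the same sparsity condition we give an efficient confidence interval for a single variance component.
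\end{abstract}

\section{Introduction}

A large collection of fixed effects can imitate a random effect, even when few of them are active. This paper asks how good the imitation can be. We work in the linear mixed model
\begin{align}\label{model}
Y=\mu+Z\nu+W\gamma+\epsilon,
\end{align}
where $Z\in\R^{n\times v}$ and $W\in\R^{n\times r}$ are known, $\nu\sim\n_v(0,\Psi)$ and $\epsilon\sim\n_n(0,\sigma_\epsilon^2I_n)$ are independent, and $\gamma$ is an unrestricted nuisance vector. The mean $\mu$ is close to $X\beta$ for a known design $X\in\R^{n\times p}$, $p\geq n$, and a vector $\beta$ with at most $s$ non-zero entries.

Estimation in such models goes back to \citet{schelldorfer}, and tests for fixed effects were given by \citet{bradic}. Our starting point is the work of \citet{lawritov}. Using exponential weighting, they obtained a test for $\nu\equiv0$ with non-trivial power at distance $n^{-1/2}$, and a confidence interval of length of order $n^{-1/2}$ for a variance component. Their results allow any $X$, and require $s\log p=o(\sqrt n)$ and degrees of freedom of order $n$. The same sparsity condition appears in work on the noise level of a linear model \citep{fan,sunzhang,lawritovb}.

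The known lower bounds justify the term $s\log(p)/n$ behind this condition only when $s$ is well below $\sqrt p$. For mixed models, \citet{li} prove a bound of order $s\log(p/s^2)/n$ for the error variance when $s\leq p^{1/2-c}$, with $n$ an effective sample size. Beyond $\sqrt p$, the standard designs are in fact easier. For a Gaussian design with known covariance, the rate for the noise level stops growing at $\sqrt p/n$ \citep{verzelen}. For $X=I_n$, it is $n^{-1/2}+s/\{n(1+\log_+(s^2/n))\}$ \citep{comminges}. A gap between $s/(n\log p)$ and $s\log(p)/n$ also appears in the related problem of sparsity testing \citep{carpentier}. We are not aware of earlier work that identifies the rate over arbitrary designs when $s\geq\sqrt p$, or the exact sparsity needed for the parametric rate when $p$ is close to $n$.

With $N$ the smaller degree of freedom of the $F$-test, our contributions are the following.
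\begin{enumerate}
\item A test with separation rate $\rho=N^{-1/2}+s\log(ep/N)/N$ for every design. It has the oracle's local power when $s\log(ep/N)=o(\sqrt N)$. For $p\asymp N\asymp n$ this condition is $s=o(\sqrt n)$, with no logarithm.
\item An estimator of a single variance component with rate $\rho$, and an efficient confidence interval under the same sparsity condition.
\item Lower bounds showing that the condition for oracle power is necessary for all $p\geq n$, and that $\rho$ is the minimax rate when $s\leq\sqrt N(ep/N)^\kappa$ for some constant $\kappa$. In particular, when $p\geq N^{1+c}$ the rate has no elbow at $s=\sqrt p$.
\end{enumerate}
The upper bounds come from fitting models much larger than the true one and calibrating the resulting bias. The main lower bound comes from a design whose columns are clustered in a hierarchy of subspaces.

\subsection{Organization of the Paper}
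Sections \ref{sectest} and \ref{secci} treat testing and confidence intervals, and Section \ref{seclower} treats lower bounds. Section \ref{secdisc} describes the limitations of the results. All proofs are collected in Section \ref{secproofs}.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\beta\|_0$ for the number of non-zero entries of $\beta$, $P_V$ for the orthogonal projection onto $V$, and $\preceq$ for the semi-definite order. The subsets of $\{1,\dots,p\}$ of size at most $t$ form the collection $\m_t$, and $V_m$ is the span of the columns of the design indexed by $m$. The standard Gaussian distribution function is $\Phi$, and $z_\delta\defined\Phi^{-1}(1-\delta)$. Constants $c,C$ may change from line to line. Designs are deterministic. In asymptotic statements all quantities may depend on $n$.

Let the rows of $A\in\R^{n_a\times n}$ be an orthonormal basis of $\mathrm{col}(Z,W)\ominus\mathrm{col}(W)$, and let the rows of $B\in\R^{n_b\times n}$ be an orthonormal basis of $\mathrm{col}(Z,W)^\perp$. Stacking $A$ on $B$ gives the matrix $Q$. We assume $n_a,n_b,s\geq1$ and set
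\begin{align*}
N\defined n_a\wedge n_b,\qquad \ell\defined\log\frac{ep}{N},\qquad \rho\defined\frac1{\sqrt N}+\frac{s\ell}{N},\qquad \Delta_s^2\defined\min_{\|\beta\|_0\leq s}\|\mu-X\beta\|^2.
\end{align*}

\section{A Calibrated $F$-Test for $\nu\equiv0$}\label{sectest}

\subsection{Model and Motivation}
As in \citet{lawritov}, we remove $\gamma$ by passing to the independent vectors
\begin{align*}
AY=A\mu+AZ\nu+A\epsilon,\qquad BY=B\mu+B\epsilon,
\end{align*}
and we test
\begin{align*}
H_0:\ \Psi=0\qquad\text{against}\qquad H_1(\tau):\ \lambda_{\min}(AZ\Psi Z^\T A^\T)\geq\tau\sigma_\epsilon^2.
\end{align*}
An oracle who knows $\mu$ would use
\begin{align*}
F\defined\frac{\|A(Y-\mu)\|^2/n_a}{\|B(Y-\mu)\|^2/n_b}.
\end{align*}
Put $\tau_h\defined h\sqrt{2/n_a+2/n_b}$. As $N\to\infty$, the smallest power of the level $\delta$ oracle test over $H_1(\tau_h)$ tends to $\Phi(h-z_\delta)$.

Replacing $\mu$ by an estimate costs its prediction error, which is of order $s\log(ep/s)$. Consider instead the smallest residual sum of squares among models of size $t$, with $t$ much larger than $s$. An $s$-sparse mean can be removed with $s$ of the $t$ covariates, so it acts like a change of $t$ by at most $s$. On pure noise, a covariate added at this stage explains about $\log(ep/t)$, on average over $t$. The effect of the mean is therefore of order $s\log(ep/t)$, and $t$ may be nearly as large as $N/\ell$. The overfitting creates a large bias, but this bias can be computed because the design is known. When $X=I_n$, the statistic is a trimmed sum of squares, familiar from robust regression \citep{rousseeuw}. With $t=s$ it is the statistic of \citet{nickl}.

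\subsection{Estimator}
We define the construction for a generic response $y\in\R^k$, a design with $p$ columns, an integer $1\leq u\leq p$, and a working covariance $\Sigma_0$ with $\lambda\defined\|\Sigma_0\|>0$. For a subspace $U\subseteq\R^k$, let
\begin{align*}
G_{U,t}(y)\defined\max_{m\in\m_t}\|P_{U+V_m}y\|^2,\qquad G_U\defined\frac1u\sum_{t=u}^{2u-1}G_{U,t},\qquad R_U(y)\defined\|y\|^2-G_U(y),
\end{align*}
and let $b(U)\defined\e G_U(\xi_0)$, where $\xi_0\sim\n_k(0,\Sigma_0)$. Start from $U=\{0\}$, and replace $U$ by $U+\R x$ as long as some $x$ increases $b$ by more than $2\lambda$. The final subspace does not depend on $y$ and satisfies
\begin{align}\label{saturated}
b(U+\R x)\leq b(U)+2\lambda\qquad\text{for all }x\in\R^k.
\end{align}
This property will prevent any mean vector, sparse or not, from biasing the statistic appreciably downward. With this $U$, define
\begin{align*}
T(y)\defined R_U(y)+b(U),\qquad\text{and, when }\Sigma_0=I_k,\qquad\hat\sigma^2(y)\defined\frac{R_U(y)}{k-b(U)}.
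\end{align*}
When the response is $MY$ for a matrix $M$, the design is understood to be $MX$. Given the upper bound $s$ on the sparsity, we take
\begin{align}\label{tuning}
\omega\defined10^{-3}\wedge\frac{s\ell}{\sqrt N},\qquad u\defined\left\lfloor\frac{\omega N}{\ell}\right\rfloor,\qquad\fcal\defined\frac{\hat\sigma^2(AY)}{\hat\sigma^2(BY)}.
\end{align}

\subsection{Assumptions}
We use one assumption for the rate and a stronger one for the limiting distribution.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\Delta_s^2\leq\sigma_\epsilon^2N\rho$.
\item\label{A2} $s\log(ep/N)+\Delta_s^2/\sigma_\epsilon^2=o(\sqrt N)$.
\end{enumerate}

\begin{remark}
No bound is placed on $\|\mu\|$, on $\|Z\Psi Z^\T\|$, or on the ratios between $n_a$, $n_b$ and $n$. In particular, the groups may be large and unbalanced.
\end{remark}

\subsection{Main Results for $\fcal$}
The first result holds in finite samples.

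\begin{theorem}\label{thmrate}
For each $\delta\in(0,1)$ there are $c,C>0$, depending only on $\delta$, with the following property. If $\rho\leq c$ and \ref{A1} holds, then the test that rejects when $\fcal>1+C\rho$ has type I error at most $\delta$, and type II error at most $\delta$ against $H_1(4C\rho)$.
\end{theorem}

\begin{theorem}\label{thmoracle}
Assume \ref{A2}. Under $H_0$,
\begin{align*}
\fcal=F+\op(N^{-1/2}),\qquad F\sim F_{n_a,n_b}.
\end{align*}
The test that rejects when $\fcal$ exceeds the upper $\delta$ quantile of $F_{n_a,n_b}$ has asymptotic level $\delta$. For each $h>0$, its power against $H_1(\tau_h)$ is at least $\Phi(h-z_\delta)-o(1)$.
\end{theorem}

Both theorems follow from a lemma about the generic statistic $T$.

\begin{lemma}\label{lemcal}
Let $\xi\sim\n_k(0,\Sigma)$, where $(1-\eta)\Sigma_0\preceq\Sigma\preceq(1+\eta)\Sigma_0$ and $0\leq\eta\leq1$. For any $\mu\in\R^k$, put $\err\defined T(\mu+\xi)-\|\xi\|^2$, and let $g\defined u\log(ep/u)$. Then $b(U)\leq22\lambda g$ and, for every $s\leq u$, the negative and positive parts of $\err$ satisfy
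\begin{align*}
\e\err_-\leq C\lambda(\sqrt g+\eta g),\qquad\e\err_+\leq C\lambda\left(\sqrt g+\eta g+\frac{sg}u\right)+C\Delta_s^2,
\end{align*}
where $C$ is an absolute constant.
\end{lemma}

\section{Efficient Confidence Intervals for $\sigma_\nu^2$}\label{secci}

\subsection{Model and Motivation}
Now let $\Psi=\sigma_\nu^2I_v$ and $\theta\defined(\sigma_\epsilon^2,\sigma_\nu^2)^\T$. With $H_1\defined I$ and $H_2\defined QZZ^\T Q^\T$, the vector $Q(Y-\mu)$ has covariance $\Sigma_\theta\defined\theta_1H_1+\theta_2H_2$. An oracle who observes this vector has Fisher information
\begin{align*}
(\info_\theta)_{ij}\defined\tfrac12\Tr(\Sigma_\theta^{-2}H_iH_j).
\end{align*}
The oracle can attain the information bound by matching two quadratic forms to their expectations \citep{rao}. Lemma \ref{lemcal} lets us reproduce these forms without knowing $\mu$. We combine it with Le Cam's discretized one-step method \citep[Section 5.7]{vandervaart}.

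\subsection{Estimator}
Let $\bar d\defined\Tr(H_2)/(2n)$. Let $n_0$ be the smaller of $n_b$ and the number of eigenvalues of $H_2$ that are at least $\bar d$. For $i\leq n_0$, take orthonormal eigenvectors $e_i$ with eigenvalues $d_i\geq\bar d$, and orthonormal vectors $f_i\in\ker H_2$. The matrix $K$ with rows
\begin{align*}
(\bar d/d_i)^{1/2}e_i^\T+(1-\bar d/d_i)^{1/2}f_i^\T
\end{align*}
satisfies $K\Sigma_\theta K^\T=(\theta_1+\bar d\theta_2)I_{n_0}$. Our preliminary estimator is
\begin{align*}
\check\theta_1\defined\hat\sigma^2(BY),\qquad\check\theta_2\defined\{\hat\sigma^2(KQY)-\check\theta_1\}/\bar d,
\end{align*}
where $n_0$ replaces $N$ in the choice of $u$ for $KQY$.

Let $\tilde\theta$ be a nearest point to $\check\theta$ in the grid $n^{-1/2}\{1,2,\dots\}^2$. For $j=1,2$, put $M_j\defined H_j^{1/2}\Sigma_{\tilde\theta}^{-1}$, and compute $q_j\defined T(M_jQY)$ with working covariance $M_j\Sigma_{\tilde\theta}M_j$ and with $u$ from \eqref{tuning}. The final estimator is
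\begin{align*}
\hat\theta\defined\tfrac12\info_{\tilde\theta}^{-1}(q_1,q_2)^\T.
\end{align*}

\subsection{Assumptions}
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\|H_2\|=\mathcal O(1)$ and $\Tr(H_2)\asymp n_b\asymp n$, and $\theta$ stays in a compact subset of $(0,\infty)\times[0,\infty)$.
\end{enumerate}

\begin{remark}
For fixed $\sigma_\nu^2>0$, these conditions on the design follow from those of \citet[Theorem 4]{lawritov}. They imply $n_0\asymp N\asymp n$, because at least $\Tr(H_2)/(2\|H_2\|)$ eigenvalues of $H_2$ are at least $\bar d$.
\end{remark}

\subsection{Main Results for $\hat\theta$}
\begin{theorem}\label{thmci}
Assume \ref{B1}. If $\rho\to0$ and \ref{A1} holds, then $\|\check\theta-\theta\|=\Op(\rho)$. If \ref{A2} holds, then
\begin{align*}
\info_\theta^{1/2}(\hat\theta-\theta)\cond\n_2(0,I_2),
\end{align*}
and $\hat\theta_2\pm z_{\delta/2}\{(\info_{\tilde\theta}^{-1})_{22}\}^{1/2}$ covers $\sigma_\nu^2$ with probability tending to $1-\delta$.
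\end{theorem}

\section{Least Favorable Designs}\label{seclower}

\subsection{Model and Motivation}
In this section $\mu=X\beta$ exactly. Errors and powers are taken in the worst case over $s$-sparse $\beta$ and the other unknown parameters. All of the lower bounds reduce to the quantity
\begin{align*}
\TV^*(k,p,s,\tau)\defined\inf\TV\left(X_0\beta_0+\xi,\ X_0\beta_1+\sqrt{1+\tau}\,\xi\right),\qquad\xi\sim\n_k(0,I_k).
\end{align*}
Here $\TV$ is the total variation distance between the laws. The infimum is over deterministic $X_0\in\R^{k\times p}$ and random $s$-sparse vectors $\beta_0,\beta_1$ independent of $\xi$.

To reach $\tau\asymp s\log(p)/k$, each active column must contribute a squared length of order $\log p$. If $s\gg\sqrt p$ and the columns are nearly orthogonal, such contributions show up in the higher moments of the correlations between the response and the columns. We therefore choose columns whose higher moments cancel. Moment matching is a standard route to lower bounds \citep{lepski,cailow}, but here the priors must be supported on few directions. Matching all moments up to degree $L\asymp\log p$ in a block of dimension $d\gg L$ takes about $\binom{d+L}{L}$ directions by the argument of \citet{tchakaloff}, which is too many. We instead pass from dimension $d$ down to dimension one in stages. Few moments need to be matched at the high-dimensional stages, and $e^{\eta L}$ directions suffice in total, for any fixed $\eta>0$.

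\subsection{Assumptions}
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $s\leq\sqrt N\,(ep/N)^\kappa$, where $\kappa\geq1$ is a fixed constant.
\end{enumerate}

\begin{remark}
The constant $\kappa$ may be arbitrarily large. Assumption \ref{C1} holds for all $s\leq N$ if $p\geq N^{1+1/(2\kappa)}$, and for all $p$ if $s\leq\sqrt N$.
\end{remark}

\subsection{Main Results on Optimality}
The next theorem matches the rates in Theorems \ref{thmrate} and \ref{thmci}.

\begin{theorem}\label{thmlower}
Fix $\delta\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item There is $c=c(\kappa,\delta)>0$ such that, for all $Z,W,p,s$ satisfying \ref{C1}, some design $X$ has the following property. Every test of $H_0$ against $H_1(c(\rho\wedge1))$ has type I and type II errors that sum to at least $1-\delta$. Without \ref{C1}, the same holds for $s\leq N$ with $N^{-1/2}+s/\{N\log(es)\}$ in place of $\rho$.
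\item Assume \ref{B1} and \ref{C1}, and fix $\theta$ with $\theta_2>0$. There are $c>0$ and designs $X$ for which every estimator of $\sigma_\nu^2$ errs by at least $c(\rho\wedge1)$ with worst-case probability at least $(1-\delta)/2$, even if the variance components are known to lie in $\{t\theta:1\leq t\leq2\}$.
\end{enumerate}
\end{theorem}

The sparsity condition in \ref{A2} is necessary with no appeal to \ref{C1}.

\begin{theorem}\label{thmnec}
Let $N\to\infty$ and fix $\delta\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item If $s\ell/\sqrt N\not\to0$, there are $h>0$ and designs $X$ such that, for every test of asymptotic level $\delta$, the power against $H_1(\tau_h)$ has lower limit strictly less than $\Phi(h-z_\delta)$.
\item If $s\ell/\sqrt N\to\infty$, then for every $h>0$ there are designs for which that power is at most $\delta+o(1)$. Under \ref{B1}, no estimator of $\sigma_\nu^2$ is then $\sqrt n$-consistent uniformly over designs and parameters.
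\end{enumerate}
\end{theorem}

Both theorems rest on the following bounds.

\begin{lemma}\label{lemtv}
Let $p\geq k$, let $L\geq1$ be an integer, and write $\TV^*=\TV^*(k,p,s,\tau)$.
\begin{enumerate}[label=(\alph*)]
\item $\TV^*\leq\tau\sqrt k$.
\item $\TV^*\leq s\,p^{-1/2}\exp\{k\tau/(2s)\}$.
\item If $240L\tau k\leq s$, then $\TV^*\leq60\tau\sqrt k\,L4^{-L}+2/s$.
\item For every $\eta>0$ there is $C_\eta$ such that, if $L\geq C_\eta$, $k\geq L^{15}$ and $p\geq k(1+e^{\eta L})$, then
\begin{align*}
\TV^*\leq C_\eta\left(\frac{\tau k}{sL}+\tau\sqrt k\,4^{-L}\right).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{remark}
Part (a) is the parametric bound. Parts (b) and (c) are versions of the known bounds for Gaussian and identity designs \citep{verzelen,comminges}, and our proof of (b) is a soft covering argument in the spirit of \citet{wyner}. The new ingredient is (d). The proofs also apply to the ordinary linear model. Equations \eqref{expansion} and \eqref{claim} below, with $k=N=n$, show that the minimax rate for the noise variance over fixed designs is $n^{-1/2}+s\log(ep/n)/n$, provided that this quantity is small and \ref{C1} holds.
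\end{remark}

\section{Discussions}\label{secdisc}
The condition for oracle power is now known for all $p\geq n$, but the minimax rate is not determined everywhere. Assumption \ref{C1} can fail when $p=N^{1+o(1)}$ and $s\gg\sqrt N$. There our bounds differ by a factor of order at most $\log(ep/N)\log N$, and we do not know which is closer to the truth. Our least favorable design is not Gaussian, so it does not settle the random design question of \citet{carpentier}.

The procedures use best subset selection and a search for $U$, and we do not claim that they can be computed efficiently. The calibration also uses the Gaussian law of the errors. Some knowledge of that law is needed to replace $\log p$ by $\log(ep/N)$: for unknown sub-Gaussian errors and $X=I_n$, the rate for the variance contains the term $s\log(en/s)/n$ \citep{comminges}.

\section{Proofs}\label{secproofs}

\subsection{Proofs for Section \ref{sectest}}

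\begin{proof}[Proof of Lemma \ref{lemcal}]
By homogeneity, assume $\lambda=1$. Note that $g\geq u\geq1$.

We first bound $b(U)$. For any subspace $U$, the matrix $P=P_{U+V_m}-P_U$ with $m\in\m_{2u}$ is a projection of rank at most $2u$, so $\e\exp(\|P\xi_0\|^2/4)\leq2^u$. Also $|\m_{2u}|\leq|\m_u|^2\leq e^{2g}$. Jensen's inequality gives
\begin{align}\label{maximal}
b(U)\leq\e G_{U,2u}(\xi_0)\leq\dim U+4(2g+u\log2)\leq\dim U+11g.
\end{align}
The selected $U$ has $b(U)\geq2\dim U$. Hence $\dim U\leq11g$, and the right side of \eqref{maximal} is at most $22g$.

Next, for any subspace $U'$, the function $G_{U'}^{1/2}$ is a seminorm bounded by $\|\cdot\|$. Thus $G_{U'}$ is convex, even, and homogeneous of degree two, and $\|\nabla G_{U'}\|^2\leq4G_{U'}$ almost everywhere. It follows that, for any fixed vector $\Delta$,
\begin{align}\label{moments}
\begin{gathered}
(1-\eta)b(U')\leq\e G_{U'}(\xi)\leq(1+\eta)b(U'),\qquad\e G_{U'}(\Delta+\xi)\geq\e G_{U'}(\xi),\\
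\var G_{U'}(\Delta+\xi)\leq8\,\e G_{U'}(\Delta+\xi).
\end{gathered}
\end{align}
The first line uses Jensen's inequality and symmetry. The second uses the Gaussian Poincar\'e inequality $\var f(\xi)\leq\|\Sigma\|\,\e\|\nabla f(\xi)\|^2$ \citep[Theorem 3.20]{boucheron}.

For the negative part, let $U'=U+\R\mu$. Then $R_U(\mu+\xi)\geq R_{U'}(\mu+\xi)=R_{U'}(\xi)$, so
\begin{align*}
\err\geq b(U)-G_{U'}(\xi).
\end{align*}
By \eqref{saturated}, $b(U')\leq b(U)+2\leq24g$. By \eqref{moments}, the right side therefore has mean at least $-2-24\eta g$ and variance at most $Cg$. This proves the first bound.

For the positive part, write $\mu=X\beta+\Delta$ with $\|\beta\|_0\leq s$ and $\|\Delta\|^2=\Delta_s^2$, and put $y=\Delta+\xi$. Adding the support of $\beta$ to a model of size $t-s$ shows that
\begin{align*}
\|X\beta+y\|^2-G_{U,t}(X\beta+y)\leq\|y\|^2-G_{U,t-s}(y).
\end{align*}
The sum $\sum_{t=u}^{2u-1}(G_{U,t}-G_{U,t-s})$ telescopes and is at most $sG_{U,2u}$. Averaging over $t$ gives $R_U(X\beta+y)\leq R_U(y)+(s/u)G_{U,2u}(y)$, that is,
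\begin{align*}
\err\leq\|\Delta\|^2+2\Delta^\T\xi+\{b(U)-G_U(y)\}+\frac suG_{U,2u}(y).
\end{align*}
By \eqref{maximal} and convexity, $\e G_U(y)\leq\e G_{U,2u}(y)\leq C(g+\|\Delta\|^2)$. By \eqref{moments}, the term in braces has mean at most $22\eta g$ and variance at most $C(g+\|\Delta\|^2)$. Finally $\e|\Delta^\T\xi|\leq C\|\Delta\|\leq C(1+\|\Delta\|^2)$. Adding these bounds finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrate}]
Suppose $\rho\leq10^{-3}$. Then $\omega N/\ell\geq s$, so $u\geq s$ and $u\geq\omega N/(2\ell)$. Consequently $\log(ep/u)\leq\ell+\log(2\ell/\omega)\leq2\ell\log(e/\omega)$, and
\begin{align}\label{gbounds}
g\leq2N\omega\log(e/\omega),\qquad sg/u\leq2s\ell\log(e/\omega).
\end{align}
In particular $b(U)\leq22g\leq N/2$. Considering the two possible values of $\omega$ shows that $\sqrt g+sg/u\leq CN\rho$.

Let $y=\mu'+\sigma\xi$ with $\xi\sim\n_k(0,I_k)$ and $k\geq N$. By homogeneity,
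\begin{align}\label{expansion}
\frac{\hat\sigma^2(y)}{\sigma^2}=1+\frac{\|\xi\|^2-k+\err}{k-b(U)},
\end{align}
where $\err$ is the error in Lemma \ref{lemcal} for the mean $\mu'/\sigma$ and $\eta=0$. Multiplication by $A$ or $B$ does not increase $\Delta_s$. So \ref{A1} gives $\e|\hat\sigma^2(BY)/\sigma_\epsilon^2-1|\leq C\rho$, and the same holds for $AY$ under $H_0$.

Under $H_1(\tau)$, splitting the Gaussian vector $AZ\nu+A\epsilon$ gives the representation in law
\begin{align}\label{split}
AY=\mu'+\sigma_\epsilon\sqrt{1+\tau}\,\xi,
\end{align}
where $\mu'$ is random and $\mu'$, $\xi$ and $BY$ are independent. The bound on $\e\err_-$ holds for every mean, so it applies conditionally on $\mu'$.

By Markov's inequality, there is $C'=C'(\delta)$ such that the following holds with probability at least $1-\delta$, where $x=C'\rho$:
\begin{align*}
\fcal\leq\frac{1+x}{1-x}\quad\text{under }H_0,\qquad\fcal\geq(1+\tau)\frac{1-x}{1+x}\quad\text{under }H_1(\tau).
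\end{align*}
If $x\leq1/4$, the first bound is at most $1+3x$, and the second exceeds $1+3x$ for $\tau=12x$. Take $C=3C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmoracle}]
Under \ref{A2} we have $N\to\infty$ and, eventually, $\omega=s\ell/\sqrt N\to0$. By \eqref{gbounds}, $g=o(N)$ and $sg/u=o(\sqrt N)$. Lemma \ref{lemcal} and \eqref{expansion} give
\begin{align*}
\hat\sigma^2(BY)=\|B\epsilon\|^2/n_b+\sigma_\epsilon^2\,\op(N^{-1/2}),
\end{align*}
and likewise for $AY$ under $H_0$. Taking the ratio proves the expansion. Since $(F-1)/\tau_1\cond\n(0,1)$ and $\tau_1\asymp N^{-1/2}$, the level tends to $\delta$.

Under $H_1(\tau_h)$, equation \eqref{split} and the bound on $\e\err_-$ give $\fcal\geq(1+\tau_h)F'+\op(N^{-1/2})$ with $F'\sim F_{n_a,n_b}$. Hence $(\fcal-1)/\tau_1\geq h+(F'-1)/\tau_1+\op(1)$, which gives the power.
\end{proof}

\subsection{Proofs for Section \ref{secci}}

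\begin{proof}[Proof of Theorem \ref{thmci}]
The vectors $BY$ and $KQY$ have scalar covariance matrices, $n_0\asymp N\asymp n$, and $\bar d\asymp1$. The first claim therefore follows from \eqref{gbounds}, \eqref{expansion} and Lemma \ref{lemcal}.

Now assume \ref{A2}. The eigenvalues of $\info_\theta/n$ are bounded away from zero and infinity. Indeed, $x^\T\info_\theta x\asymp\Tr\{(x_1I+x_2H_2)^2\}$, and $H_2$ has $n_b$ zero eigenvalues and at least $n_0$ eigenvalues in $[\bar d,\|H_2\|]$.

By the first claim, $\tilde\theta-\theta=\Op(n^{-1/2})$. So, with probability arbitrarily close to one, $\tilde\theta$ is one of a bounded number of grid points. It is therefore enough to treat a deterministic sequence $\vartheta=\theta+\mathcal O(n^{-1/2})$ in place of $\tilde\theta$, and to obtain an expansion whose leading term does not depend on $\vartheta$.

Let $\xi=Q(Y-\mu)$. The matrices $M_j$ have bounded norm, and Lemma \ref{lemcal} applies to $M_jQY$ with $\eta=\mathcal O(n^{-1/2})$. Since $g=o(n)$ and $sg/u=o(\sqrt n)$,
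\begin{align*}
q_j=\xi^\T\Sigma_\vartheta^{-2}H_j\xi+\op(\sqrt n).
\end{align*}
The quadratic form has mean $2(\info_\vartheta\theta)_j$. Replacing $\vartheta$ by $\theta$ in the centered form changes it by a term of bounded variance. As $\info_\vartheta=\info_\theta+o(n)$, we obtain
\begin{align*}
\hat\theta-\theta=\info_\theta^{-1}S+\op(n^{-1/2}),\qquad S_j\defined\tfrac12\{\xi^\T\Sigma_\theta^{-2}H_j\xi-\Tr(\Sigma_\theta^{-1}H_j)\}.
\end{align*}
In an eigenbasis of $H_2$, the score $S$ is a sum of independent centered $\chi_1^2$ variables with bounded vector coefficients, and its covariance is $\info_\theta$. Lyapunov's theorem gives the limit, and Slutsky's lemma gives the coverage.
\end{proof}

\subsection{Proofs for Section \ref{seclower}}

All signed measures below are finite and compactly supported, and $\|\pi\|_1$ is the total mass of $|\pi|$. We regard a measure as a linear functional on polynomials. For any such functional $\Lambda$ on $\R^k$, define the Hilbert seminorm
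\begin{align*}
\|\Lambda\|_2^2\defined\sum_{\bi\neq0}\frac{\Lambda(z^{\bi})^2}{\bi!},
\end{align*}
where the sum is over multi-indices. A point mass at the origin has seminorm zero. Functionals that depend only on the restrictions of a polynomial to disjoint blocks of coordinates are orthogonal. We also write $\D_kf\defined\frac12\sum_{i\leq k}\partial_i^2f(0)$.

The first lemma converts an approximation of $\tau\D_k$ by a signed measure into a pair of priors.

\begin{lemma}\label{lempoisson}
Let $\pi=\pi_+-\pi_-$ be a signed measure on $\R^k$. Let $\Theta_\pm$ be the sum of the points of a Poisson process with intensity $\pi_\pm$, independent of $\xi\sim\n_k(0,I_k)$. Then
\begin{align*}
\TV\left(\Theta_++\xi,\ \Theta_-+\sqrt{1+\tau}\,\xi\right)\leq\tfrac12\|\pi-\tau\D_k\|_2.
\end{align*}
\end{lemma}

\begin{proof}
Adding an atom at the origin changes neither side, so assume $\pi(\R^k)=0$. Let $\Lambda=\pi-\tau\D_k$, and let $\varphi$ be the density of $\xi$. For $t\in[0,1]$, let $\Pi_t$ be the compound Poisson law with intensity $t\pi_++(1-t)\pi_-$, convolved with $\n_k(0,(1-t)\tau I_k)$. The Fourier transforms satisfy
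\begin{align*}
\partial_t\hat\Pi_t(w)=\{\hat\pi(w)+\tau\|w\|^2/2\}\hat\Pi_t(w)=\hat\Lambda(w)\hat\Pi_t(w).
\end{align*}
Hence the two densities differ by $\int_0^1(\Lambda*\varphi)*\Pi_t\,dt$, whose $L_1$ norm is at most $\int|\Lambda*\varphi|$. The generating function of the Hermite polynomials gives $(\Lambda*\varphi)/\varphi=\sum_{\bi}\Lambda(z^{\bi})\mathrm{He}_{\bi}/\bi!$. Therefore $\int(\Lambda*\varphi)^2/\varphi=\|\Lambda\|_2^2$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Fix an integer $L\geq1$ and an ambient space $\R^d$. We measure how cheaply a functional can be approximated by a signed measure $\zeta$ through the seminorm
\begin{align*}
\|\Lambda\|_*\defined\inf_\zeta\left\{\|\zeta\|_1+4^L\|\Lambda-\zeta\|_2\right\}.
\end{align*}
Since $\|\cdot\|_*\leq4^L\|\cdot\|_2$, its triangle inequality extends to series and averages that converge in $\|\cdot\|_2$.

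For a non-zero subspace $V\subseteq\R^d$ and $x\geq0$, let $S_{V,x}$ be the uniform probability measure on $\{z\in V:\|z\|^2=x\}$. Let $a_{V,j}$ be the functional that agrees with $S_{V,1}$ on monomials of degree $2j$ and vanishes on all other monomials. Then
\begin{align*}
S_{V,x}=\sum_{j\geq0}x^ja_{V,j},\qquad a_{\R^d,1}=\D_d/d.
\end{align*}
The next lemma shows that the terms of this series become cheaper as $\dim V$ grows.

\begin{lemma}\label{lemmarkov}
Let $\dim V=k$ and $t_k\defined\sqrt{L(L\vee k)}/8$. For every $j\geq1$,
\begin{align*}
\|a_{V,j}\|_*\leq2\left(\frac{e^2L^2}{t_k(j\wedge L)^2}\right)^j.
\end{align*}
\end{lemma}

\begin{proof}
For independent $w,w'\sim S_{V,1}$,
\begin{align*}
\|a_{V,j}\|_2^2=\frac{\e(w^\T w')^{2j}}{(2j)!}=\frac1{2^jj!\prod_{i<j}(k+2i)}\leq\left(\frac4{j(j\vee k)}\right)^j,
\end{align*}
where we used $\prod_{i<j}(k+2i)\geq k^j\vee j!$ and $j!\geq(j/e)^j$. Thus $\|a_{V,j}\|_2\leq(4t_k)^{-j}$ for $j>L$, and taking $\zeta=0$ proves the claim for these $j$.

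Let $j\leq L$. The inequality of \citet{markov} states that a polynomial $f$ of degree at most $L$ with $|f|\leq1$ on $[-1,1]$ satisfies $|f^{(j)}|\leq\prod_{i<j}(L^2-i^2)/(2i+1)$ there. After rescaling, a polynomial of degree at most $L$ bounded by one on $[0,t_k]$ has $j$th coefficient at most
\begin{align*}
\frac{(4L^2/t_k)^j}{(2j)!}\leq m_j\defined\left(\frac{e^2L^2}{t_kj^2}\right)^j
\end{align*}
in absolute value. By the Hahn--Banach and Riesz theorems, there is a signed measure $\chi$ on $[0,t_k]$ with $\|\chi\|_1\leq m_j$ and $\int x^i\,d\chi=\mathbf 1(i=j)$ for $0\leq i\leq L$. Put $\zeta=\int S_{V,x}\,d\chi(x)$. Then $\|\zeta\|_1\leq m_j$ and
\begin{align*}
\|\zeta-a_{V,j}\|_2\leq m_j\sum_{i>L}t_k^i(4t_k)^{-i}\leq m_j4^{-L}.
\end{align*}
So $\|a_{V,j}\|_*\leq2m_j$.
\end{proof}

We can now construct one block of the least favorable design.

\begin{lemma}\label{lemlines}
For every $\eta>0$ there are $\alpha\in(0,1)$ and $L_0$ with the following property. Let $L\geq L_0$, $L^{15}\leq d\leq2L^{15}$, and $x_0\defined\alpha^2L/256$. Then there are signed measures $\pi',\pi''$ on $\R^d$ such that $\pi'$ is supported on at most $e^{\eta L}$ lines through the origin, and
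\begin{align*}
\|\pi'\|_1\leq5,\qquad\|\pi''\|_1\leq\frac{32}d,\qquad\left\|\pi'+\pi''-\frac{x_0}d\D_d\right\|_2\leq\frac{32}d\,4^{-L}.
\end{align*}
\end{lemma}

\begin{proof}
Let $i_*$ be the least integer with $16^{i_*}L\geq d$. Define dimensions $k_0=1$ and $k_i=(16^iL)\wedge d$ for $1\leq i\leq i_*$. For $0\leq i<i_*$ we have $t_{k_i}=4^iL/8$, and we set
\begin{align*}
J_i\defined\left\lceil(\alpha L2^{-i})\vee\log_2d\right\rceil.
\end{align*}
For large $L$, we have $J_i\leq L$. Moreover $e^2L^2x_0/(t_{k_i}J_i^2)\leq8e^2/256<1/4$. So Lemma \ref{lemmarkov} gives, whenever $\dim V=k_i$ and $0\leq x\leq x_0$,
\begin{align}\label{tail}
\Big\|\sum_{j\geq J_i}x^ja_{V,j}\Big\|_*\leq2\sum_{j\geq J_i}4^{-j}\leq\frac3{d^2}.
\end{align}

\emph{One stage.} Let $\dim V'=k_{i+1}$. For every $j$, the functional $a_{V',j}$ is the average of $a_{V,j}$ over a uniformly random subspace $V\subset V'$ of dimension $k_i$. The tuple $(a_{V,j})_{j<J_i}$ is determined by its action on polynomials on $V'$ of degree at most $2J_i-2$. By Carath\'eodory's theorem, there are probability weights $w_V$ on at most
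\begin{align*}
N_i\defined\binom{k_{i+1}+2J_i}{2J_i}
\end{align*}
of these subspaces such that $\sum_Vw_Va_{V,j}=a_{V',j}$ for all $j<J_i$. Applying \eqref{tail} to both the uniform and the weighted average gives
\begin{align*}
\Big\|S_{V',x}-\sum_Vw_VS_{V,x}\Big\|_*\leq\frac6{d^2},\qquad0\leq x\leq x_0.
\end{align*}

\emph{Iteration.} Start from $\R^d$, and apply this stage to every selected subspace until dimension one is reached. The weights at each stage sum to one, so the errors add. We obtain probability weights $w_V$ on at most $\prod_iN_i$ lines with
\begin{align}\label{cubature}
\Big\|S_{\R^d,x}-\sum_Vw_VS_{V,x}\Big\|_*\leq\frac{6i_*}{d^2}\leq\frac6d,\qquad0\leq x\leq x_0.
\end{align}
Since $k_{i+1}/J_i\leq16\cdot32^i/\alpha$ and $i_*\leq C\log L$,
\begin{align*}
\sum_{i<i_*}\log N_i&\leq\sum_{i<i_*}2J_i\log\left(e+\frac{ek_{i+1}}{2J_i}\right)\leq C\log(e/\alpha)\sum_{i<i_*}(i+1)(\alpha L2^{-i}+\log L)\\
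&\leq C\log(e/\alpha)(\alpha L+\log^3L).
\end{align*}
This is at most $\eta L$ if we choose first $\alpha$ small and then $L_0$ large.

\emph{Isolating the second moment.} The terms with $j=2$ cancel in
\begin{align*}
4S_{\R^d,x_0/2}-S_{\R^d,x_0}=3a_{\R^d,0}+\frac{x_0}d\D_d+\sum_{j\geq3}(2^{2-j}-1)x_0^ja_{\R^d,j}.
\end{align*}
The first term on the right has seminorm zero. For $L\geq3$, we have $e^2L^2x_0/(9t_d)\leq L^{5/2}/(32\sqrt d)\leq d^{-1/3}/32$. By Lemma \ref{lemmarkov}, the last sum therefore has $\|\cdot\|_*$ at most $1/d$. Set
\begin{align*}
\pi'\defined\sum_Vw_V(4S_{V,x_0/2}-S_{V,x_0}).
\end{align*}
Then $\|\pi'\|_1\leq5$, and \eqref{cubature} gives $\|(x_0/d)\D_d-\pi'\|_*\leq31/d$. The definition of $\|\cdot\|_*$ supplies $\pi''$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemtv}]
(a) Apply Lemma \ref{lempoisson} with $\pi=0$, and note that $\|\D_k\|_2^2=k/2$.

(b) Draw the columns $x_1,\dots,x_p$ independently from $\n_k(0,(\tau/s)I_k)$. Let $f_p=p^{-1}\sum_j\varphi(\cdot-x_j)$, and let $f=\e f_p$, which is the density of $\n_k(0,(1+\tau/s)I_k)$. A Gaussian integral gives
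\begin{align*}
\e\int\frac{(f_p-f)^2}f\leq\frac1p\,\e\int\frac{\varphi(\cdot-x_1)^2}f=\frac{(1+\tau/s)^k}p.
\end{align*}
So some realization has $\int|f_p-f|\leq p^{-1/2}e^{k\tau/(2s)}$. Fix it. Let $X_0\beta_0$ be the sum of $s$ columns sampled uniformly with replacement, and let $\beta_1=0$. Replace the $s$ summands one at a time by $\n_k(0,(\tau/s)I_k)$ vectors. Convolution contracts total variation, so each replacement costs at most $\int|f_p-f|$.

In (c) and (d) we apply Lemma \ref{lempoisson}, taking for $\beta_0$ and $\beta_1$ sparsest representations of $\Theta_+$ and $\Theta_-$. A representation with more than $s$ non-zero entries is replaced by zero. This adds the probability of that event to the distance. Unused columns of $X_0$ are arbitrary.

(c) Lemma \ref{lemmarkov} with $d=1$ gives $\|\D_1\|_*\leq16e^2L<120L$. So there is $\zeta$ with $\|\zeta\|_1\leq120L$ and $\|\zeta-\D_1\|_2\leq120L4^{-L}$. Let $X_0$ contain $I_k$, and let $\pi$ be the sum of copies of $\tau\zeta$ on the $k$ axes. By orthogonality, $\|\pi-\tau\D_k\|_2\leq120\tau\sqrt k\,L4^{-L}$. Each Poisson point uses one column, and the two Poisson means sum to at most $s/2$. By Chebyshev's inequality, the two probabilities of exceeding $s$ sum to at most $2/s$.

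(d) Partition the coordinates into blocks with sizes in $[L^{15},2L^{15}]$. Let $X_0$ contain $I_k$ and, for each block, one vector on each line from Lemma \ref{lemlines}. This uses at most $k(1+e^{\eta L})$ columns. On a block of size $d$, take the measure $(\tau d/x_0)(\pi'+\pi'')$, and let $\pi$ be the sum over blocks. By orthogonality,
\begin{align*}
\|\pi-\tau\D_k\|_2\leq32\tau\sqrt k\,4^{-L}/x_0.
\end{align*}
A point on one of the lines uses one column, and any other point of a block uses at most $d$. The expected number of columns needed for $\Theta_+$ and $\Theta_-$ together is thus at most
\begin{align*}
\sum_{\text{blocks}}\frac{\tau d}{x_0}\left(5+d\cdot\frac{32}d\right)=\frac{37\tau k}{x_0}.
\end{align*}
Markov's inequality and $x_0=\alpha^2L/256$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlower}]
\emph{Reduction to $\TV^*$.} Give $\gamma$ the prior $\n_r(0,tI_r)$ under both hypotheses. As $t\to\infty$, shifting $W\gamma$ by a fixed vector of $\mathrm{col}(W)$ changes its law by $o(1)$ in total variation. By dominated convergence, the distance between the two laws of $Y$ tends to the distance between the two laws of $QY$. It is thus enough to consider $QY$.

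For testing, take $(X_0,\beta_0,\beta_1)$ nearly attaining $\TV^*(N,p,s,\tau)$. Since $AZ$ has full row rank, we may choose under the alternative $\sigma_\epsilon^2=1$ and $AZ\Psi Z^\T A^\T=\tau I$.
\begin{itemize}
\item If $N=n_a$, let $X=A^\T X_0$. Use $\beta_0$ and $\sigma_\epsilon^2=1$ under the null, and $\beta_1$ under the alternative. Then $BY$ has the same law under both.
\item If $N=n_b$, let $X=B^\T X_0$. Use $\beta_1$ and $\sigma_\epsilon^2=1+\tau$ under the null, and $\beta_0$ under the alternative. Then $AY$ has the same law under both.
\end{itemize}
In either case $AY$ and $BY$ are independent. The two errors of any test therefore sum to at least $1-\TV^*(N,p,s,\tau)$, up to an arbitrarily small amount.

For estimation, take $k=n_a+n_b$ and $X=Q^\T\Sigma_\theta^{1/2}X_0$, and compare $(\beta_0,\theta)$ with $(\beta_1,(1+\tau)\theta)$. The distance is arbitrarily close to $\TV^*(k,p,s,\tau)$, and the two values of $\sigma_\nu^2$ differ by $\tau\theta_2$. Under \ref{B1} we have $k\asymp N$, so replacing $N$ by $k$ changes only the constants in $\rho$ and \ref{C1}.

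\emph{Bounding $\TV^*$.} Define $\ell$ and $\rho$ with $k$ in place of $N$. It remains to show that, for a small $c=c(\kappa,\delta)$,
\begin{align}\label{claim}
s\leq\sqrt k\,e^{\kappa\ell}\quad\text{and}\quad\tau=c(\rho\wedge1)\qquad\text{imply}\qquad\TV^*(k,p,s,\tau)<\delta.
\end{align}
Let $\ell_0=\ell_0(\kappa,\delta)$ be large. If $\ell\leq\ell_0$ or $s\ell\leq\sqrt k$, then $\rho\sqrt k$ is bounded in terms of $\kappa$ and $\delta$, and Lemma \ref{lemtv}(a) applies. So assume $\ell>\ell_0$ and $s\ell>\sqrt k$, which gives $\tau\leq2cs\ell/k$.

Suppose $p\geq k^4$. We use the sparsity $s'=s\wedge k\leq p^{1/4}$, which is allowed because $\TV^*$ is non-increasing in $s$. Then $k\tau/s'\leq2c\ell\leq\frac14\log p$. Part (b) gives $\TV^*\leq p^{-1/8}\leq e^{-(\ell_0-1)/8}<\delta$.

Suppose $p<k^4$, so that $k\geq e^{(\ell-1)/3}$. Take $L=\lceil(\kappa+1)\ell\rceil$ and $\eta=1/(4\kappa+4)$. For large $\ell_0$ we have $L\geq C_\eta$, $L^{15}\leq k$, and $1+e^{\eta L}\leq e^{\ell-1}=p/k$. Moreover,
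\begin{align*}
\frac{\tau k}{sL}\leq2c,\qquad\tau\sqrt k\,4^{-L}\leq2c\,\ell e^{\kappa\ell}4^{-L}\leq2c.
\end{align*}
Part (d) now proves \eqref{claim}.

For the last sentence of (i), use part (a) if $s\leq4/\delta$ or $s/\log(es)\leq\sqrt N$. Otherwise let $L=\lceil\log(es)\rceil$, so that $\tau\leq4cs/(NL)$. For small $c$, part (c) gives $\TV^*\leq240c+\delta/2<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnec}]
We use the reductions above with $k=N$ and $\tau=\tau_h\leq2h/\sqrt k$. For suitable designs, the power exceeds the level by at most $\TV^*+o(1)$. Consider a subsequence along which $s\ell\geq a\sqrt k$ for some $a>0$, and along which either $\ell\to\infty$ or $\ell\leq\ell_0$ for a constant $\ell_0$.

Suppose $\ell\to\infty$ and $h\leq a/4$. Put $s'=s\wedge\lceil\sqrt k\rceil$. Eventually $s'\ell\geq a\sqrt k$, so $k\tau/s'\leq\ell/2$. Lemma \ref{lemtv}(b) gives
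\begin{align*}
\TV^*\leq2\sqrt{k/p}\,e^{\ell/4}=2e^{1/2-\ell/4}\to0.
\end{align*}
Suppose instead $\ell\leq\ell_0$. Then $s\geq a\sqrt k/\ell_0\to\infty$. Provided that $L\defined\lfloor a/(480h\ell_0)\rfloor\geq1$, Lemma \ref{lemtv}(c) gives
\begin{align*}
\limsup\TV^*\leq120hL4^{-L}.
\end{align*}

For (i), such a subsequence exists, and in both cases $\limsup\TV^*=o(h)$ as $h\downarrow0$. On the other hand, $\{\Phi(h-z_\delta)-\delta\}/h$ has a positive limit. Any sufficiently small $h$ proves the claim.

For (ii), every subsequence has a further subsequence of one of the two types, with $a$ arbitrarily large. Hence $\TV^*\to0$ for every $h$. Under \ref{B1} the same argument applies with $k=n_a+n_b$ and $\tau=2h/\sqrt k$. Any estimator then errs by at least $h\theta_2/\sqrt k$ with worst-case probability at least $1/2-o(1)$, and $h$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}

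\bibitem[Boucheron et~al.(2013)]{boucheron}
Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Bradic et~al.(2020)]{bradic}
Bradic, J., Claeskens, G., and Gueuning, T. (2020). Fixed effects testing in high-dimensional linear mixed models. \emph{J. Amer. Statist. Assoc.} 115, 1835--1850.

\bibitem[Cai and Low(2011)]{cailow}
Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.

\bibitem[Carpentier and Verzelen(2021)]{carpentier}
Carpentier, A. and Verzelen, N. (2021). Optimal sparsity testing in linear regression model. \emph{Bernoulli} 27, 727--750.

\bibitem[Comminges et~al.(2021)]{comminges}
Comminges, L., Collier, O., Ndaoud, M., and Tsybakov, A. B. (2021). Adaptive robust estimation in sparse vector model. \emph{Ann. Statist.} 49. arXiv:1802.04230.

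\bibitem[Fan et~al.(2012)]{fan}
Fan, J., Guo, S., and Hao, N. (2012). Variance estimation using refitted cross-validation in ultrahigh dimensional regression. \emph{J. R. Stat. Soc. B} 74, 37--65.

\bibitem[Law and Ritov(2019a)]{lawritov}
Law, M. and Ritov, Y. (2019a). Estimating the random effect in big data mixed models. arXiv:1907.11958. Our comparisons refer to this version. Journal version: Inference and estimation for random effects in high-dimensional linear mixed models, \emph{J. Amer. Statist. Assoc.} 118 (2023), 1682--1691.

\bibitem[Law and Ritov(2019b)]{lawritovb}
Law, M. and Ritov, Y. (2019b). Inference without compatibility. arXiv:1903.06295.

\bibitem[Lepski et~al.(1999)]{lepski}
Lepski, O., Nemirovski, A., and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.

\bibitem[Li et~al.(2022)]{li}
Li, S., Cai, T. T., and Li, H. (2022). Inference for high-dimensional linear mixed-effects models: A quasi-likelihood approach. \emph{J. Amer. Statist. Assoc.} 117. arXiv:1907.06116.

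\bibitem[Markov(1916)]{markov}
Markov, V. A. (1916). \"Uber Polynome, die in einem gegebenen Intervalle m\"oglichst wenig von Null abweichen. \emph{Math. Ann.} 77, 213--258.

\bibitem[Nickl and van~de Geer(2013)]{nickl}
Nickl, R. and van de Geer, S. (2013). Confidence sets in sparse regression. \emph{Ann. Statist.} 41, 2852--2876.

\bibitem[Rao(1971)]{rao}
Rao, C. R. (1971). Estimation of variance and covariance components---MINQUE theory. \emph{J. Multivariate Anal.} 1, 257--275.

\bibitem[Rousseeuw(1984)]{rousseeuw}
Rousseeuw, P. J. (1984). Least median of squares regression. \emph{J. Amer. Statist. Assoc.} 79, 871--880.

\bibitem[Schelldorfer et~al.(2011)]{schelldorfer}
Schelldorfer, J., B\"uhlmann, P., and van de Geer, S. (2011). Estimation for high-dimensional linear mixed-effects models using $\ell_1$-penalization. \emph{Scand. J. Stat.} 38, 197--214.

\bibitem[Sun and Zhang(2012)]{sunzhang}
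Sun, T. and Zhang, C.-H. (2012). Scaled sparse linear regression. \emph{Biometrika} 99, 879--898.

\bibitem[Tchakaloff(1957)]{tchakaloff}
Tchakaloff, V. (1957). Formules de cubatures m\'ecaniques \`a coefficients non n\'egatifs. \emph{Bull. Sci. Math.} 81, 123--134.

\bibitem[van~der Vaart(1998)]{vandervaart}
van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Verzelen and Gassiat(2018)]{verzelen}
Verzelen, N. and Gassiat, E. (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. \emph{Bernoulli} 24. arXiv:1602.08006.

\bibitem[Wyner(1975)]{wyner}
Wyner, A. D. (1975). The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory} 21, 163--179.

\end{thebibliography}

\end{document}
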